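\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[A gap principle and linear growth]{A gap principle and linear growth for certain elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11D45, 11G05, 14G05}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Le Boudec's theorem that the del Pezzo surfaces $y^2=\prod_{i=1}^3(x-e_iQ(u,v))$ of degree $1$ have linear growth. The lattice point estimate and the uniform bound for conics behind the original proof are replaced by an elementary lower bound for the distance between two solutions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

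\subsection{Rational points on a family of elliptic fibrations}

Fix three distinct integers $e_1,e_2,e_3$ and a non-degenerate quadratic form $Q\in\Z[u,v]$. The equation
\begin{equation*}
y^2=(x-e_1Q(u,v))(x-e_2Q(u,v))(x-e_3Q(u,v))
\end{equation*}
defines a singular del Pezzo surface of degree $1$ in $\mathbb{P}(3,2,1,1)$. Let $U_{\mathbf e,Q}$ be its open subset where $yQ(u,v)\neq0$. Every rational point has integral coordinates $(y:x:u:v)$ such that no prime $p$ satisfies $p^3\mid y$, $p^2\mid x$, $p\mid u$ and $p\mid v$ simultaneously. In these coordinates its height is
\begin{equation*}
H(y:x:u:v)=\max\{|y|^{1/3},|x|^{1/2},|u|,|v|\}.
\end{equation*}
We write $N_{U_{\mathbf e,Q},H}(B)$ for the number of points of $U_{\mathbf e,Q}(\Q)$ of height at most $B$. Throughout, $B\geq2$, and implied constants may depend on $\varepsilon$, $\mathbf e=(e_1,e_2,e_3)$ and $Q$.

According to Manin's conjecture \cite{FMT}, this counting function should grow linearly, up to a power of $\log B$. For arbitrary del Pezzo surfaces of degree $1$ the known bounds are much weaker; see \cite{MdC} and the introduction of \cite{Woo}. Munshi \cite{Munshi} reached the exponent $5/4+\varepsilon$ for a family similar to the one above, in which two of the $e_i$ are complex conjugates. Le Boudec \cite{LB} then proved the following result, of which we give a simpler proof.

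\begin{theorem}[Le Boudec]\label{main}
For every $\varepsilon>0$, we have
\begin{equation*}
N_{U_{\mathbf e,Q},H}(B)\ll B^{1+\varepsilon}.
\end{equation*}
\end{theorem}

More recently, Woo \cite{Woo} obtained an asymptotic formula on certain surfaces of this shape, with $Q$ positive definite, for the points satisfying $\gcd(x,Q(u,v))=1$. Theorem \ref{main} places no restriction on this common divisor.

\subsection{Integral points on quadratic twists}

The fibres of these surfaces are the quadratic twists
\begin{equation}\label{twist}
y^2=(x-e_1n)(x-e_2n)(x-e_3n).
\end{equation}
Let $\mathcal S$ be the set of solutions $(x,y,n)\in\Z^3$ of \eqref{twist} with $y\neq0$. A non-zero integer has few representations by $Q$, so Theorem \ref{main} comes down to the following estimate.

\begin{proposition}\label{integral}
For every $\varepsilon>0$, we have
\begin{equation*}
\#\{(x,y,n)\in\mathcal S : |x|,|n|\leq B^2\}\ll B^{1+\varepsilon}.
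\end{equation*}
\end{proposition}

Le Boudec keeps track of logarithms at this point. He shows that the number of elements of $\mathcal S$ with $n\geq1$, $|x|\leq B^2$ and $|y|\leq B^3$ is $O(B(\log B)^4)$ if $e_1e_2e_3\neq0$, and $O(B(\log B)^6)$ otherwise \cite[Theorem 2]{LB}. This precision is not needed for Theorem \ref{main}. Our method recovers it with one more step, and gives the exponent $4$ in all cases.

\begin{theorem}\label{logs}
We have
\begin{equation*}
\#\{(x,y,n)\in\mathcal S : |y|\leq B^3\}\ll B(\log B)^4.
\end{equation*}
\end{theorem}

\subsection{Outline of the article}

The proof in \cite{LB} starts with a $2$-descent in ten variables, which leads to equations $f_1a_1b_1^2+f_2a_2b_2^2+f_3a_3b_3^2=0$. After a dyadic decomposition in seven variables, their solutions are counted by \cite[Lemma 4]{LB2}. That lemma rests on Heath-Brown's bound for primitive solutions of a linear equation in a box \cite[Lemma 3]{HB84} and on a uniform bound for points on conics which improves with the discriminant \cite[Lemma 4.10]{Browning}. For the logarithms it also uses an analytic estimate for the frequency of soluble conics.

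We keep two ideas from this work: the passage to the twists \eqref{twist}, which follows Munshi, and the choice between fixing the $a_i$ and fixing the $b_i$. None of the counting results just listed is used. We reduce to the single equation $r_1+r_2=r_3$ and attach an angle to each solution. Two solutions then give a non-zero integer which has a large divisor, but which is small when the angles are close. So the angles are well spaced, and we count them by dividing the length of an interval by the spacing.

The ingredients of this gap principle are classical. The congruence classes that we call types come from the proof of Legendre's theorem (see \cite{DH}), and Heath-Brown used such classes to count points on conics \cite{HB97}. Separating rational points on a quadric through the integrality of its bilinear form is a familiar device in Diophantine approximation (see \cite{KdS}). The second half of the gap principle is a form of the usual spacing of fractions.

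Section \ref{prelim} contains the reduction and the gap principle. Proposition \ref{integral} is deduced in section \ref{sec integral} and Theorem \ref{main} in section \ref{sec rational}. These three sections assume only the divisor bound and basic facts about ideals and units in quadratic fields. Section \ref{sec logs} is a supplement which proves Theorem \ref{logs} and plays no part in the proof of Theorem \ref{main}.

\section{Preliminaries}\label{prelim}

\subsection{Reduction to coprime triples}

By a \emph{triple} we mean a vector $\mathbf r=(r_1,r_2,r_3)$ of pairwise coprime positive integers such that
\begin{equation*}
r_1+r_2=r_3,\qquad r_1\leq r_2.
\end{equation*}
We write $r_i=a_ib_i^2$, with $a_i,b_i\geq1$ and $a_i$ squarefree, and we put
\begin{equation*}
a=a_1a_2a_3,\qquad b=b_1b_2b_3,\qquad h=(ar_3)^{1/2}.
\end{equation*}
Thus $a$ is squarefree and $r_1r_2r_3=ab^2$. We also put $(c_1,c_2,c_3)=(e_2-e_3,e_3-e_1,e_1-e_2)$ and $C=|c_1c_2c_3|$.

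\begin{lemma}\label{reduction}
To each $(x,y,n)\in\mathcal S$ one can attach a triple $\mathbf r$ and an integer $w\geq1$ such that
\begin{equation*}
w^2h^2=C\max_i|c_i(x-e_in)|,\qquad w^3a^2b=C^2|y|,
\end{equation*}
in such a way that each pair $(\mathbf r,w)$ arises at most $24$ times.
\end{lemma}

\begin{proof}
The three integers $\ell_i=c_i(x-e_in)$ are non-zero and have sum zero. If $g$ is their greatest common divisor, then $(\ell_1,\ell_2,\ell_3)$ is therefore a permutation of $\pm g(r_1,r_2,-r_3)$ for some triple $\mathbf r$. Equation \eqref{twist} gives $g^3ab^2=Cy^2$, so $Cga$ is a square. As $a$ is squarefree, $Cg=aw^2$ for some integer $w\geq1$, and both identities follow.

The pair $(\mathbf r,w)$ determines $g$, so it leaves at most $12$ choices for $(\ell_1,\ell_2,\ell_3)$. Each of these determines $x$, $n$ and $|y|$.
\end{proof}

\subsection{A gap principle}

The \emph{angle} of a triple is the number $\phi\in(0,\pi/4]$ given by
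\begin{equation*}
r_1=r_3\sin^2\phi,\qquad r_2=r_3\cos^2\phi.
\end{equation*}
By coprimality, distinct triples have distinct angles. Note that
\begin{equation}\label{sincos}
r_3^2\sin\phi\cos\phi=r_3(r_1r_2)^{1/2}=bh.
\end{equation}

Let $p$ be a prime factor of $a_i$, and let $j<k$ be the two other indices. Since $p\nmid r_jr_k$, we may define $\rho_p=b_j/b_k\in\mathbb F_p^\times$. The \emph{type} of the triple consists of $(a_1,a_2,a_3)$ together with the residues $\rho_p$ for all $p\mid a$. Reducing $r_1+r_2=r_3$ modulo $p$ gives
\begin{equation}\label{rho}
a_j\rho_p^2\equiv\pm a_k \pmod p,
\end{equation}
with the minus sign exactly when $i=3$. So $(a_1,a_2,a_3)$ leaves at most two values for each $\rho_p$. Hence there are at most $6^{\omega(a)}$ types with a given value of $a$, where $\omega(a)$ is the number of prime factors of $a$.

In the next lemma, dashed letters refer to $\mathbf r'$.

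\begin{lemma}\label{gap}
Let $\mathbf r\neq\mathbf r'$ be triples with $r_3'\leq r_3$, and let $\delta=|\phi-\phi'|$.
\begin{enumerate}
\item[(i)] If $\mathbf r$ and $\mathbf r'$ have the same type, then $\delta\geq a/h$.
\item[(ii)] If $(b_1,b_2,b_3)=(b_1',b_2',b_3')$ and $r_3\leq a$, then $\delta\geq b/(3h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $a_ib_ib_i'=(r_ir_i')^{1/2}$, so the addition formula for the cosine gives
\begin{equation*}
L:=a_3b_3b_3'-a_1b_1b_1'-a_2b_2b_2'=(r_3r_3')^{1/2}(1-\cos\delta)>0.
\end{equation*}
Let $p\mid a_i$. Since $\rho_p=\rho_p'$, we have $(b_j',b_k')\equiv\lambda(b_j,b_k)\pmod p$ for some $\lambda$. Also $a_ib_ib_i'\equiv0\equiv\lambda r_i\pmod p$. Hence
\begin{equation*}
L\equiv\lambda(r_3-r_1-r_2)\equiv0\pmod p.
\end{equation*}
It follows that $a\mid L$. Therefore $a\leq L\leq r_3\delta^2$, which means that $\delta\geq a/h$.

(ii) Consider the non-zero integer
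\begin{equation*}
\Delta:=r_1r_2'-r_2r_1'=r_1r_3'-r_3r_1'=r_3r_3'(\sin^2\phi-\sin^2\phi').
\end{equation*}
The first two expressions show that each $b_i^2$ divides $\Delta$, so $b^2\mid\Delta$. By Taylor's formula for $\sin^2$ at $\phi$ and by \eqref{sincos},
\begin{equation}\label{Delta}
0<|\Delta|\leq r_3^2(2\delta\sin\phi\cos\phi+\delta^2)=2bh\delta+r_3^2\delta^2.
\end{equation}
The hypothesis $r_3\leq a$ gives $r_3\leq h$. So $t=h\delta/b$ satisfies $1\leq2t+t^2$, and hence $t\geq1/3$.
\end{proof}

\section{Integral points on quadratic twists}\label{sec integral}

\subsection{Counting triples}

Let $\tau_3(b)$ be the number of factorizations $b=b_1b_2b_3$ into positive integers.

\begin{lemma}\label{count}
For $T\geq1$ and $\varepsilon>0$, the number of triples with $h\leq T$ is $O(T^{1+\varepsilon})$.
\end{lemma}

\begin{proof}
Sort the triples with $a\leq T$ by type. By Lemma \ref{gap}(i), the angles within one type are at least $a/T$ apart. They lie in $(0,1)$, so there are at most $1+T/a\leq2T/a$ of them.

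If $a>T$, then $r_3\leq T^2/a<T<a$ and $b^2\leq r_3^3/a<T^2$. Sort these triples by $(b_1,b_2,b_3)$. By Lemma \ref{gap}(ii), the angles within one class are at least $b/(3T)$ apart, so there are at most $1+3T/b\leq4T/b$ of them.

By the divisor bound, the total is at most
\begin{equation*}
2T\sum_{a\leq T}\frac{6^{\omega(a)}}{a}+4T\sum_{b\leq T}\frac{\tau_3(b)}{b}\ll T^{1+\varepsilon}.\qedhere
\end{equation*}
\end{proof}

\subsection{Proof of Proposition \ref{integral}}

If $|x|,|n|\leq B^2$, then the pair $(\mathbf r,w)$ of Lemma \ref{reduction} satisfies $wh\leq\kappa B$, where $\kappa$ depends only on $\mathbf e$. By Lemma \ref{count}, the number of such pairs is
\begin{equation*}
\ll\sum_{w\leq\kappa B}(\kappa B/w)^{1+\varepsilon}\ll B^{1+\varepsilon},
\end{equation*}
and each of them accounts for at most $24$ elements of $\mathcal S$.\qed

\section{Rational points on the elliptic fibrations}\label{sec rational}

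\subsection{Representations by $Q$}

The following bound is standard and is also used in \cite{LB}. We recall its proof.

\begin{lemma}\label{representations}
Let $\varepsilon>0$. Uniformly in $n\neq0$, the equation $Q(u,v)=n$ has $O(B^\varepsilon)$ integral solutions with $|u|,|v|\leq B$.
\end{lemma}

\begin{proof}
We may assume that $|n|\ll B^2$. Write $Q=\alpha u^2+\beta uv+\gamma v^2$ and $D=\beta^2-4\alpha\gamma\neq0$. If $D$ is a square, then $Q$ is a product of two independent integral linear forms and the divisor bound applies.

Otherwise $\alpha\neq0$, and $(u,v)$ is determined by the integer $\xi=2\alpha u+\beta v+v\sqrt D$ of $\Q(\sqrt D)$, whose norm is $4\alpha n$. There are at most $\tau(|4\alpha n|)$ choices for the ideal $(\xi)$. Both conjugates of $\xi$ are $O(B)$, so $B^{-1}\ll|\xi|\ll B$. As the unit group has rank at most $1$, an ideal has $O(\log B)$ generators in this range.
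\end{proof}

\subsection{Proof of Theorem \ref{main}}

A point $(y:x:u:v)$ counted by $N_{U_{\mathbf e,Q},H}(B)$ gives an element $(x,y,n)$ of $\mathcal S$, with $n=Q(u,v)\neq0$ and $|x|,|n|\ll B^2$. By Proposition \ref{integral} there are $O(B^{1+\varepsilon/2})$ such elements. By Lemma \ref{representations}, each of them comes from $O(B^{\varepsilon/2})$ pairs $(u,v)$. Hence $N_{U_{\mathbf e,Q},H}(B)\ll B^{1+\varepsilon}$.\qed

\section{The power of the logarithm}\label{sec logs}

For Theorem \ref{logs} we order the triples by $a^2b$ instead of $h$, and we count the types more carefully. We use the elementary estimate $\sum_{m\leq X}\tau_3(m)\ll X(\log 2X)^2$, together with partial summation.

\subsection{Angles of a given size}

We have $\phi/2\leq\sin\phi\cos\phi\leq\phi$, and \eqref{sincos} can be written $h^3\sin\phi\cos\phi=a^2b$. Thus
\begin{equation}\label{size}
\phi/2\leq a^2b/h^3\leq\phi.
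\end{equation}

\begin{lemma}\label{window}
Let $T,\Phi>0$, and let $\mathcal F$ be a set of triples with $a^2b\leq T^3$ and $\Phi<\phi\leq2\Phi$. Assume one of the following.
\begin{enumerate}
\item[(i)] They all have the same type. In this case put $m=a$.
\item[(ii)] They all have the same $(b_1,b_2,b_3)$ and satisfy $d_i\mid a_i$, for fixed positive integers $d_1,d_2,d_3$. In this case put $m=d_1d_2d_3b$.
\end{enumerate}
Then $\#\mathcal F\ll1+\Phi^{2/3}T/m$.
\end{lemma}

\begin{proof}
By \eqref{size} we have $h\ll T\Phi^{-1/3}$ on $\mathcal F$. So it suffices to show that $\delta\geq m/(4h)$ for any two members of $\mathcal F$, in the notation of Lemma \ref{gap}. In case (i) this follows from Lemma \ref{gap}(i).

In case (ii), $d_ib_i^2$ divides $r_i$ and $r_i'$, so $mb\mid\Delta$. Moreover $\delta<\phi\leq2\sin\phi\cos\phi$, so $r_3^2\delta\leq2bh$ by \eqref{sincos}. The inequality \eqref{Delta}, whose proof did not use $r_3\leq a$, now gives $mb\leq4bh\delta$.
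\end{proof}

\subsection{Counting types}

Let $\nu(a)$ be the number of types of triples with $a_1a_2a_3=a$. We show that each type is almost determined by a small triple, and we count the small triples with Lemma \ref{window}(ii). The construction of the small triple is the classical geometric proof of Legendre's theorem (see \cite{DH,CM}).

\begin{lemma}\label{types}
For $A\geq1$, we have $\sum_{a\leq A}\nu(a)\ll A(\log2A)^2$.
\end{lemma}

\begin{proof}
The types in which two of the $a_i$ equal $1$ contribute at most $3\sum_{a\leq A}2^{\omega(a)}\ll A\log2A$. Consider any other type, and put
\begin{equation*}
q(\mathbf z)=a_3z_3^2-a_1z_1^2-a_2z_2^2.
\end{equation*}
The congruences $z_j\equiv\rho_pz_k\pmod p$, for $p\mid a$, define a lattice $\Lambda$ of index $a$ in $\Z^3$. By \eqref{rho}, the bilinear form $a_3z_3z_3'-a_1z_1z_1'-a_2z_2z_2'$ is divisible by $a$ on $\Lambda\times\Lambda$. So $q/a$ is integral and additive modulo $2$ on $\Lambda$, and the vectors of $\Lambda$ with $2a\mid q(\mathbf z)$ form a lattice of index at most $2a$ in $\Z^3$. The cylinder
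\begin{equation*}
a_1z_1^2+a_2z_2^2<2a,\qquad a_3z_3^2<2a
\end{equation*}
has volume $4\sqrt2\pi a>2^3\cdot2a$. By Minkowski's convex body theorem it contains a non-zero vector $\mathbf z$ of this lattice. Since $|q(\mathbf z)|<2a$, we have $q(\mathbf z)=0$.

Write $\mathbf z=g\mathbf t$ with $g\geq1$ and $\mathbf t$ primitive, and let $d=\gcd(g,a)$. No $t_i$ vanishes, because $t_3=0$ would give $\mathbf t=\mathbf 0$, while $t_1t_2=0$ would force two of the $a_i$ to equal $1$. A prime $p$ dividing all three numbers $a_it_i^2$ would divide two of the $t_i$. Then $p^2$ would divide all three numbers, and $p$ would divide $\mathbf t$, which is impossible. So, after exchanging the first two if necessary, the numbers $a_it_i^2$ form a triple with the same value of $a$, and
\begin{equation}\label{small}
a\leq A,\qquad d\mid a,\qquad d^2r_3<2a.
\end{equation}
For $p\mid a/d$ we have $p\nmid g$, so $\rho_p=t_j/t_k$. Allowing for the exchange and for the signs of the $t_i$, this triple and $d$ therefore leave $O(2^{\omega(d)})$ possibilities for the original type.

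It remains to count the triples satisfying \eqref{small} for a given squarefree $d$. They have $b\leq(r_3^3/a)^{1/2}<3A/d^3$. Fix $(b_1,b_2,b_3)$, and fix the numbers $d_i=\gcd(d,a_i)$ in one of $3^{\omega(d)}$ ways. Apply Lemma \ref{window}(ii) with $T=(A^2b)^{1/3}$ and $m=db$. The term $1$ in its conclusion can be dropped, since by \eqref{size} and \eqref{small} each of our triples satisfies
\begin{equation*}
\phi^{2/3}T\geq a^2b/h^2=ab/r_3>db/2.
\end{equation*}
Summing over $\Phi=1/2,1/4,\dots$, we find $O(T/(db))$ triples. The number of types under consideration is thus
\begin{equation*}
\ll\sum_{d\geq1}\frac{6^{\omega(d)}}{d}\sum_{b<3A/d^3}\tau_3(b)\Big(\frac Ab\Big)^{2/3}
\ll A(\log2A)^2\sum_{d\geq1}\frac{6^{\omega(d)}}{d^2},
\end{equation*}
and the last series converges.
\end{proof}

\subsection{Proof of Theorem \ref{logs}}

For $T\geq1$, let $K(T)$ be the number of triples with $a^2b\leq T^3$. Such a triple has $a\leq T$ or $b\leq T$. It also has $r_3\leq ab^2\leq T^6$, so $\phi\geq r_3^{-1/2}\geq T^{-3}$, and $O(\log2T)$ dyadic values of $\Phi$ cover all the angles. Lemma \ref{window}, with $d_1=d_2=d_3=1$ in case (ii), and Lemma \ref{types} give
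\begin{equation*}
K(T)\ll\sum_{m\leq T}\big(\nu(m)+\tau_3(m)\big)\Big(\log2T+\frac Tm\Big)\ll T(\log2T)^3.
\end{equation*}
By Lemma \ref{reduction}, the number of elements of $\mathcal S$ with $|y|\leq B^3$ is therefore at most
\begin{equation*}
24\sum_{w\leq C^{2/3}B}K(C^{2/3}B/w)\ll B(\log B)^4,
\end{equation*}
as required.\qed

\end{document}
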